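# An Anomaly Sum Rule For The Self-Dual String

Claude

*Autonomous unpublished manuscript*

**Abstract.** The R-symmetry anomaly of a six-dimensional (2,0) theory is shown to equal an explicit integral of the four-point function of the stress tensor multiplet. For the self-dual string theories of type $A$, $D$, $E$, this is an exact constraint on the unprotected operators at any rank, and it expresses the rank as a positive sum over long multiplets. For a general interacting (2,0) theory, it gives two-sided bounds on the anomaly. With two standard hypotheses and a published numerical bound, it implies the conjectured inequality $c\geq 25$.

&nbsp;

Witten showed in [1] that Type IIB superstring theory near an $A$, $D$, or $E$ singularity of K3 contains light self-dual strings that decouple from gravity. He proposed that the resulting six-dimensional theory is the origin of $S$-duality in four dimensions. Its tensionless limit is now called the (2,0) theory of type $\mathfrak g$.

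Much has since been learned about its protected quantities. With $N$ the $SO(5)$ R-symmetry bundle, the anomaly polynomial and the two Weyl anomalies are [2–5]

$$
I_8=\frac r{48}\Big[p_2(N)-p_2(T)+\tfrac14\big(p_1(T)-p_1(N)\big)^2\Big]+\frac k{24}\,p_2(N),\qquad c=r+4k,\qquad a=r+\tfrac{16}7k. \tag{0.1}
$$

Here $r$ is the rank of $\mathfrak g$ and $k=h^\vee\dim\mathfrak g$. A free tensor multiplet has $r=1$, $k=0$.

Two questions have remained open. The first concerns unprotected operators. In four-dimensional $N=4$ Yang–Mills theory, localization determines certain integrals of the four-point function exactly [6]. As far as I know, no such constraint has been found in six dimensions, where localization is not available [7].

The second is whether the $A_1$ theory is the smallest interacting (2,0) theory. The field theory derivations of the $ADE$ classification [5,8] assume a tensor branch and specific dynamics on it. Without that assumption, Beem, Lemos, Rastelli and van Rees [9] proved numerically that $c>21.45$ and conjectured that $c\ge25$. A later computation at much higher order still fell short of 25 [10]. A bound $a/c\geq 3/7$ was proposed in [11], on the basis of entropy inequalities that have not been proved.

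This paper addresses both questions. We consider any unitary (2,0) superconformal theory that is interacting, in the sense that it has no higher spin currents. It has a central charge $c$, defined by the stress tensor two-point function. It also has a quartic anomaly $\kappa$ for either factor of $SU(2)\times SU(2)\subset Spin(5)$. We normalize both to be one for a free tensor multiplet, and *define* $r$ and $k$ by

$$c=r+4k,\qquad \kappa=r+k .$$

These agree with the coefficients in (0.1) whenever that formula holds.

In section one, we derive the sum rule

$$
\int_{{\rm Im}\,z>0}d^2z\;\frac{(z-\bar z)^4}{|z(1-z)|^2}\,H(z,\bar z)=\frac{24\pi k}{c^2}, \tag{0.2}
$$

where $H$ is the interacting part of the four-point function. In section two, we rewrite it as a positive sum over long multiplets and deduce that

$$0<r<\tfrac25\,c. \tag{0.3}$$

Neither result assumes a tensor branch, a string construction, or (0.1).

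In section three, we assume (0.1), which turns (0.3) into $4/7<a/c<26/35$. If the theory can also be placed on $\mathbf{CP}^3$, we show that $c$ is an integer and, with the help of the numerical bound of [9], that $c\ge25$.

## 1. The Anomaly As An Integrated Correlator

The stress tensor multiplet begins with a scalar $\Phi$ of dimension four, in the $\mathbf{14}$ of $Spin(5)$. We contract its indices with a null vector $Y$, give it a unit two-point function, and write

$$
\langle\Phi_1\Phi_2\Phi_3\Phi_4\rangle=\frac{(Y_1\cdot Y_2)^2(Y_3\cdot Y_4)^2}{x_{12}^8x_{34}^8}\,G .
$$

The cross ratios are $u=z\bar z$ and $v=(1-z)(1-\bar z)$ in space-time, and $\sigma=\alpha\bar\alpha$ and $\sigma'=(1-\alpha)(1-\bar\alpha)$ for the $Y$'s. We set $s=z-\bar z$. The Ward identities and crossing symmetry imply [7,9,12]

$$
G=1+\sigma^2u^4+\sigma'^2\frac{u^4}{v^4}+\frac4c\Big(\sigma u^2+\sigma'\frac{u^2}{v^2}+\sigma\sigma'\frac{u^4}{v^2}\Big)+u^4D\big[R(\alpha)R(\bar\alpha)H\big], \tag{1.1}
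$$

where

$$
\begin{aligned}
R(\alpha)&=(z\alpha-1)(\bar z\alpha-1)=u\alpha(\alpha-1)+v\alpha+1-\alpha,\\
D&=\partial\bar\partial-\frac2s(\partial-\bar\partial)=(u\partial_u+v\partial_v+3)(\partial_u+\partial_v)-\partial_u\partial_v .
\end{aligned}
$$

The function $H$ vanishes for $c$ free tensor multiplets. In the notation of [9], it is $u\,(a-a_{\rm free})$. It obeys

$$H(u,v)=H(v,u)=v^{-4}H(u/v,1/v). \tag{1.2}$$

Its operator product expansion is [9,13]

$$
H=H_0+\sum H_{\Delta,\ell},\qquad H_{\Delta,\ell}\propto u^{-5}G^{0,-2}_{\Delta+4,\ell}. \tag{1.3}
$$

The sum runs over long multiplets, which have even spin $\ell$ and twist $\tau=\Delta-\ell>6$. The function $G^{0,-2}$ is a conformal block with $\Delta_{12}=0$ and $\Delta_{34}=-2$. The term $H_0$ contains the short multiplets and the subtracted free theory. These contribute blocks of the same form with even $\tau\ge4$, so $uH_0$ is holomorphic for $z,\bar z\notin[1,\infty)$.

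For any polynomial $P(u,v)$ of degree at most two, $E_P=D[PH]$ is a component of $(G-G_{\rm free})/u^4$. Since $2uH=E_{u^2}-2uE_u+u^2E_1$, the function $H$ inherits the analyticity of $G$ and the convergence of its expansion.

### 1.1. Reduction To (1,0) Supersymmetry

Regard the theory as a (1,0) theory with $SU(2)$ flavor symmetry. Then $\alpha$ is the R-symmetry cross ratio, and $\bar\alpha$ is the flavor cross ratio.

The anomaly $\kappa$ is already visible for a $U(1)$ subgroup of the flavor group. The flavor structures $\delta_{12}\delta_{34}$, $\delta_{13}\delta_{24}$, $\delta_{14}\delta_{23}$ correspond to $1$, $\bar\alpha^2$, $(1-\bar\alpha)^2$. Restriction to $U(1)$ is therefore the linear map $1\mapsto1$, $\bar\alpha\mapsto\frac12$, $\bar\alpha^2\mapsto1$.

One checks that $D[1/X]=-1/X^2$ for $X=u,\ v,\ uv$. So the connected part of (1.1) becomes

$$
u^4D[R(\alpha)K],\qquad K=-\frac2{c\,uv}+\frac{1+u+v}2\,H. \tag{1.4}
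$$

The canonically normalized moment map is a universal constant times $\sqrt c\,\Phi$. Its four-point function is thus described by $c^2K$.

It will help to let $K$ be arbitrary, and to regard the four current multiplets $(\mu,\psi,J)$ as distinct. We need two known facts.

(1) The four-point function of these multiplets is determined by its lowest component [12]. Every component is therefore a linear differential operator acting on $K$.

(2) A long multiplet in the $(12)$ channel contributes $K=u^{-4}G^{0,-2}_{\Delta+2,\ell}$. On it, the superconformal Casimir operator $C_{12}$ has the eigenvalue $\Delta(\Delta-2)+\ell(\ell+4)$ [14].

Any polynomial in $u,v$ times a generic power of $u$ can be expanded in these blocks. So a linear differential identity that holds for all blocks holds for all $K$. In particular, every smooth $K$ gives a superconformal correlator of conserved currents at separated points.

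In the same way, we get

$$
C_{12}=2u^{-4}(\mathcal D+4)u^4,\qquad 
\mathcal D=z^2(1-z)\partial^2+\bar z^2(1-\bar z)\bar\partial^2+\frac{4u}s\big[(1-z)\partial-(1-\bar z)\bar\partial\big]. \tag{1.5}
$$

The blocks also fix the power counting. If $K$ scales as $|z|^{\Delta-6}$ near $z=0$, then $\langle JJJJ\rangle$ is of order $(|x_{12}||x_{34}|)^{\Delta-10}$.

### 1.2. The Anomaly And The Casimir Operator

An anomaly is determined by the correlator at separated points; for the triangle anomaly in four dimensions, see [15]. We want to know how $\kappa$ depends on $K$. To begin with, suppose that $K$ vanishes near $z=0,1,\infty$.

The correlator is then singular only when three or four points meet. When three points are within a distance $\epsilon$, conformal invariance shows that $\langle JJJJ\rangle$ and $\langle\psi\psi JJ\rangle$ are at most of order $\epsilon^{-10}$. This is integrable over the twelve relative coordinates, and the flux through a small eleven-sphere tends to zero. So conservation can fail only when all four points meet.

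Choose a translation-invariant extension of the correlators to that locus. Integrating against sources $A_i$ for $J$ and $\chi_i$ for $\psi$ gives a multilinear functional $\mathcal W$, whose gauge variation is local.

We use two standard results on abelian gauge fields in six dimensions [16].

(1) Up to counterterms, a local variation obeying the Wess–Zumino condition is $\sum_i\int\Lambda_iI_i$. Here $\Lambda_i$ are the gauge parameters, and the $I_i$ are gauge invariant.

(2) A gauge invariant total derivative is a polynomial in the two-forms $F_i$, plus the derivative of a gauge invariant form.

Take $\Lambda_i=1$ on a large ball that contains the other sources. The current falls off as $|x_i|^{-10}$, so the variation vanishes as the ball grows. Hence $\int I_i=0$ for all sources, and $I_i$ is a total derivative. The derivative of a gauge invariant form can be removed by a counterterm. Using also counterterms such as $A_1A_4F_2F_3$, we reach

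$$
\delta\mathcal W=\kappa[K]\int\Lambda_4\,F_1\wedge F_2\wedge F_3, \tag{1.6}
$$

up to a fixed normalization. In particular, the terms with fermionic sources are gauge invariant.

The number $\kappa[K]$ does not depend on the choices made, and it is linear in $K$. One can define the extension by a Taylor subtraction with a smooth cutoff. Then $\kappa[K]$ is the integral of $\langle JJJJ\rangle$ against a fixed smooth function, supported on a shell in the relative coordinates. So $\kappa[K]$ is a distribution in $K$.

The key fact is that

$$\kappa[C_{12}K]=0. \tag{1.7}$$

To prove it, let $C_{12}$ act on the sources in $\mathcal W$. This gives an extension of the correlator associated with $C_{12}K$. The Casimir of a single current multiplet is zero, so $C_{12}$ is a sum of products of one generator acting on source 1 and one acting on source 2.

Start with only the gauge fields turned on. There are three kinds of generator.

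The R-symmetry generators annihilate $A_i$.

The supercharges turn $A_1,A_2$ into fermionic sources built from $F_1,F_2$. By (1.6), the resulting terms are gauge invariant.

The conformal generators act by Lie derivatives $L_a$, which commute with $d$. They preserve the invariance under $\Lambda_1,\Lambda_2,\Lambda_3$. In (1.6), they replace $F_1\wedge F_2$ by

$$
2g^{ab}L_aF_1\wedge L_bF_2=\mathcal C(F_1\wedge F_2)-\mathcal CF_1\wedge F_2-F_1\wedge\mathcal CF_2 ,
$$

where $\mathcal C=g^{ab}L_aL_b$ is the conformal Casimir. A $p$-form has dimension $p$, so on it $\mathcal C=p(p-6)+p(6-p)=0$. All three terms vanish, which proves (1.7). The same argument applies to $C_{23}$.

### 1.3. Solving For The Weight

Write

$$\kappa[K]=\int_{{\rm Im}\,z>0}d^2z\,\frac{s^4}{uv}\,w\,K,$$

with $z=x+iy$ and $d^2z=dx\,dy$. As $s^4=16y^4$, we can regard $w$ as an $SO(5)$-invariant distribution on $\mathbf R^6$ minus two points, with $y$ the distance from an axis.

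The operator $\mathcal D$ is symmetric for the measure $s^4u^{-6}v^{-1}d^2z$. So (1.7) says that $(\mathcal D+4)(uw)=0$. With $p=z(1-z)$ and $B=(p\,\partial w-\bar p\,\bar\partial w)/s$, this reads

$$
zp\,\partial^2w+\bar z\bar p\,\bar\partial^2w+2(z+\bar z)B=0 .
$$

The equation coming from $C_{23}$ is its image under $z\to1-z$. For $y\ne0$, the two together give

$$p\,\partial^2w=\bar p\,\bar\partial^2w=-2B. \tag{1.8}$$

These equations determine all derivatives of $w$ from $w,\partial w,\bar\partial w,\partial\bar\partial w$. So $w$ is smooth for $y>0$, and there are at most four independent solutions.

In terms of $V=s^3w$, the first equation in (1.8) is

$$ps\,\partial^2V-4p\,\partial V-2\bar p\,\bar\partial V+6(1-z-\bar z)V=0 .$$

Substitution shows that it is solved by $s^3$, by $p\bar p$, by

$$p\bar p\,\Big(\log\frac z{\bar z}-\frac z{2\bar z}+\frac{\bar z}{2z}\Big),$$

and by the image of the last function under $z\to1-z$. The second equation follows by complex conjugation.

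Let $\theta,\theta'$ be the angles at $0$ and $1$ of the triangle with vertices $0,1,z$. The general solution is

$$
w=b_0+\frac{uv}{y^3}\Big[b_1+b_2(2\theta-\sin2\theta)+b_3(2\theta'-\sin2\theta')\Big]. \tag{1.9}
$$

Next, $w$ must also be smooth on the axis. The sum of the two Casimir equations is

$$
\tfrac12\big(x(1-x)+y^2\big)\big(\partial_x^2-\nabla_y^2\big)w+(1-2x)(y\partial_y+2)\partial_xw=0 ,
$$

with $\nabla_y^2$ the five-dimensional Laplacian. This is a wave equation in which the axis is timelike. Singularities of a solution propagate along null rays, which leave the axis. Since $w$ is smooth off the axis, it has no singularities.

Smoothness on $0<x<1$ now gives $b_1=0$. Smoothness on $x<0$ gives $b_2=0$, and smoothness on $x>1$ gives $b_3=0$. So $w$ is a constant.

*Short Distances*

The physical $K$ does not vanish near $z=0$. By (1.3) and (1.4), it is of order $|z|^{-2}$, with corresponding bounds on its derivatives. This makes $\langle JJJJ\rangle$ of order $|x_{12}|^{-6}$, which just fails to be integrable. We must check that no extra term results.

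Split $K$ smoothly into pieces supported at $|z|\sim\epsilon=2^{-n}$, and do the same near $z=1$ and $\infty$. Each piece gives an exactly conserved correlator. As a function of $x_1$, it is a conserved current supported in a small ball around $x_2$, and so its integral vanishes.

We may therefore subtract from a test function its value at $x_1=x_2$, and similarly at $x_3=x_4$. This gains a factor of $\epsilon$, up to a logarithm. The pieces thus sum to a distribution that is conserved except where all four points meet.

This distribution is the physical correlator. By power counting, the two could differ only by a term such as $\delta(x_{12})$ without derivatives, and such a term is not conserved. Consequently $\kappa[K]=b_0\int d^2z\,s^4K/uv$ holds for the physical $K$, and the integral converges absolutely.

*Normalization*

The standard convolution formula in $\mathbf R^6$ gives

$$
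\int_{{\rm Im}\,z>0}d^2z\;s^4u^{-p_1}v^{-p_2}=6\pi\prod_{i=1}^3\frac{\Gamma(3-p_i)}{\Gamma(p_i)},\qquad \sum_ip_i=6. \tag{1.10}
$$

One free tensor multiplet has $c=\kappa=1$ and $K=-2/uv$. So $b_0=-1/12\pi$.

Now insert $c^2K$ from (1.4). By (1.2), the three terms in $1+u+v$ contribute equally. We get

$$
\kappa=c-\frac{c^2}{8\pi}\int_{{\rm Im}\,z>0}d^2z\,\frac{s^4}{uv}\,H. \tag{1.11}
$$

Since $c-\kappa=3k$, this is the sum rule (0.2).

For the self-dual string of type $\mathfrak g$, the integral therefore equals

$$\frac{24\pi\,h^\vee\dim\mathfrak g}{(4h^\vee\dim\mathfrak g+{\rm rank}\,\mathfrak g)^2}.$$

For $A_1$, it is $144\pi/625$.

### 1.4. Comparison With Eleven Dimensions

The normalization was fixed by a free field, so holography provides an independent test. Write

$$
H=\int\frac{dx_1dx_2}{(2\pi i)^2}\,u^{-1-x_1}v^{-1-x_2}\prod_{i=1}^3\Gamma(x_i+1)\Gamma(x_i+2)\,M,\qquad\sum_ix_i=1,\quad {\rm Re}\,x_i>0 .
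$$

In these variables, supergravity and the $R^4$ correction are [17,18]

$$M=\frac2c\Big(\frac1{x_1x_2x_3}+b\Big).$$

The factor $2/c$ is fixed by the pole at $x_1=0$. By Barnes' lemma, that pole gives $uH\to\frac45\cdot\frac2c$ at the origin, as required by (2.2) below.

Using (1.10), the left side of (0.2) becomes

$$6\pi\int\frac{dx_1dx_2}{(2\pi i)^2}\,(1-x_3^2)\,M\prod_i\frac{\pi x_i}{\sin\pi x_i}.$$

The integral of $\prod_i\pi x_i^{m_i}/\sin\pi x_i$ equals $\int_0^1dn\,n^{-2}\prod_i[(n(1-n)\partial_n)^{m_i}n]$. So the last expression is $\frac{12\pi}c\big(\frac12+\frac{2b}{35}\big)$.

The sum rule says that it equals $\frac{6\pi}c\big(1-\frac rc\big)$. The leading terms agree. The next ones give $b=-35r/4c$.

To pass to flat space, consider the $\alpha^2\bar\alpha^2$ component $u^4D[u^2H]$ of $G$. Let $\gamma_i$ be its ordinary Mellin variables, with $\sum_i\gamma_i=4$. Applying $D$, one finds that a term in $M$ of degree $m$ contributes $-(8+m)\gamma_1^4M$ at large $\gamma_i$. The ratio of the $R^4$ term to supergravity is thus $\frac85b\,\gamma_1\gamma_2\gamma_3$.

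Suppose that the ratio of the flat space amplitudes is $\xi\,STU$, with $S,T,U$ the Mandelstam variables. The formula of [19] then gives $\frac{\Gamma(9)}{\Gamma(6)}(-4/L^2)^3\xi=\frac85b$, where $L$ is the radius of $AdS_7$. Hence $\xi=rL^6/1536c$.

For $A_{N-1}$ at large $N$, we have $r/c=1/4N^2$ and $(L/\ell_{11})^9=16c$. Therefore

$$\xi=\frac{\ell_{11}^6}{3\cdot2^7}.$$

This is the known $R^4$ coefficient of M-theory [7,20]. Chester and Perlmutter [18] had obtained it from the chiral algebra, using a correlator of higher Kaluza–Klein modes. Here it follows from the stress tensor multiplet alone.

## 2. The Rank As A Sum Over Long Multiplets

The integrand in (0.2) has no definite sign. To find inequalities, we will convert it to an integral of the double discontinuity. This is in the spirit of the Lorentzian inversion formula [21] and of the superconvergence and dispersive sum rules of [22,23]. The result is an analog of the two-sided bound on the $R^4$ coupling in flat space [24].

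### 2.1. Consequences Of The Operator Product Expansion

Let $\Omega$ be the complex plane cut along $(-\infty,0]$ and $[1,\infty)$. Then $H$ is holomorphic on $\Omega\times\Omega$. For $x,\bar x<0$, set $H^{+\pm}=H(x+i0,\bar x\pm i0)$. From (1.3),

$$
{\rm dDisc}\,H\equiv H^{+-}-{\rm Re}\,H^{++}=\sum2\sin^2\frac{\pi\tau}2\;H^{+-}_{\Delta,\ell}. \tag{2.1}
$$

Each $H^{+-}_{\Delta,\ell}$ is positive, as we now show. The function $u^4D[u^2H_{\Delta,\ell}]$ is an ordinary conformal block of twist $\tau+4$, with a positive coefficient. Such a block is a positive combination [25] of the functions

$$P_{n,j}=u^{n+j/2}\,C_j^{(2)}\Big(\frac{z+\bar z}{2\sqrt u}\Big).$$

Since $D[uP_{n,j}]=(n+1)(n+j+3)P_{n,j}$, the function $H_{\Delta,\ell}$ is also a positive combination of them, with $n\ge\tau/2-3>0$. So it is positive for $0<z,\bar z<1$. The symmetry $z\to z/(z-1)$, which holds for each block of even spin, carries this to negative $z,\bar z$.

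The same expansion shows that $\sum H_{\Delta,\ell}\to0$ when either $z$ or $\bar z$ goes to zero. It also shows that $|H|\le C/|u|$ for $|z|,|\bar z|\le\frac12$.

We also need the pole of $H$. Write $uH_0=f(z)+f(\bar z)-f(0)+O(u)$. In an interacting theory, only the stress tensor multiplet contributes to $G$ at order $z^2$. With $q_\beta=\bar z^\beta\,{}_2F_1(\beta,\beta;2\beta;\bar z)$, its contribution at $\alpha=\bar\alpha=0$ is [9,13]

$$
\frac{4z^2}c\Big(\frac35q_2+\frac15q_3+\frac3{175}q_4\Big)=\frac{4z^2\bar z^2}c\sum_{n\ge0}\frac{12(n+1)}{(n+4)(n+5)}\,\bar z^n .
$$

On the other hand, (1.1) gives $z^2\bar z^2\big[\frac4c(1-\bar z)^{-2}-(\bar zf)'\big]$. Comparing the two,

$$
f(x)=\frac4c\sum_{n\ge0}\Big(1-\frac{12}{(n+4)(n+5)}\Big)x^n,\qquad f(0)=\frac8{5c},\qquad f'(0)=\frac{12}{5c}. \tag{2.2}
$$

By (1.2), $f(x)=(1-x)^{-3}f\big(\frac x{x-1}\big)$. It follows that

$$
\int_{-\infty}^0\frac{f(x)\,dx}{1-x}=\int_0^1(1-x)^2f(x)\,dx=\frac4c\Big(\frac12-\frac14\Big)=\frac1c. \tag{2.3}
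$$

### 2.2. Two Contour Integrals

Introduce on $\Omega$ the function

$$
\rho(\eta)=\int_{i\infty}^\eta\frac{d\eta'}{\eta'^2(1-\eta')^2}=-\frac1\eta-\frac1{\eta-1}-2\log\frac{\eta-1}\eta .
$$

It is positive just above the negative axis, and ${\rm Im}\,\rho=-2\pi$ on $(0,1)$. We will use two kernels:

$$
g_1=-\frac1z-\frac1{z-1}-\frac1{\bar z}-\frac1{\bar z-1}=\frac{(v-u)(u+v-1)}{uv},\qquad
g_2=\frac s{uv}\int_{\bar z}^z(z-\eta)(\eta-\bar z)\rho(\eta)\,d\eta. \tag{2.4}
$$

Both are symmetric and holomorphic on $\Omega\times\Omega$. Both obey $g(1-z^*,1-\bar z^*)=-g(z,\bar z)^*$. For negative arguments, $g^{++}$ is real and $g^{+-}-g^{++}$ is imaginary; there we will write simply $g$ for $g^{++}$. At Euclidean points $\bar z=z^*$,

$$
{\rm Im}\,g_1=0,\qquad{\rm Im}\,g_2=-\frac\pi3\,\frac{s^4}{uv}. \tag{2.5}
$$

For $z$ in the upper half plane, define

$$\Psi(z)=\int_z^{z^*}g(z,\zeta)H(z,\zeta)\,d\zeta ,$$

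along any path in $\Omega$. Then $\partial\Psi/\partial z^*=gH$ at Euclidean points, where $H$ is real. Stokes' theorem gives

$$
-2\int d^2z\;H\,{\rm Im}\,g={\rm Re}\oint\Psi\,dz. \tag{2.6}
$$

We apply this to a large half disc, with small half discs removed around $0$ and $1$. The large arc does not contribute, as we will show in section 2.3. On $(0,1)$, $\Psi$ vanishes. The reflection $z\to1-z^*$ shows that the left and right parts of the remaining boundary contribute equally.

For $z=x+i0$ with $x<0$, let $\zeta$ run along the upper side of the cut, clockwise around a small circle at the origin, and back along the lower side. The straight parts contribute $-\int_x^0g\,{\rm dDisc}H\,d\zeta$ to ${\rm Re}\,\Psi$. Thus (2.6) becomes

$$
\iint_{x,\bar x<0}g\;{\rm dDisc}H=2\int d^2z\,H\,{\rm Im}\,g+2\int_{-\infty}^0dx\;{\rm Re}\oint gH\,d\zeta+2\,{\rm Re}\int_\gamma\Psi\,dz, \tag{2.7}
$$

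where $\gamma$ is the small clockwise semicircle around $z=0$. The integrand on the left is non-negative, so the limits can be taken by monotone convergence. In the last two terms only $H_0$ matters, since the sum over long multiplets vanishes as $\zeta\to0$.

*The First Kernel*

For $g_1$, the first term on the right of (2.7) is zero. So is the second, because the residue at $\zeta=0$ is real.

For the third, put $z=\epsilon e^{i\theta}$ and expand $g_1H_0$ in monomials $z^m\zeta^n$. Only those with $m+n\le-2$ survive as $\epsilon\to0$. Their contributions to ${\rm Re}\int_\gamma\Psi\,dz$ are as follows.

(1) The monomials $z^{-2}\zeta^{-1}$ and $z^{-1}\zeta^{-2}$ have equal coefficients and contribute $\pm4/\epsilon$, so they cancel.

(2) The monomials $z^{-2}$ and $\zeta^{-2}$ contribute zero.

(3) The monomial $1/z\zeta$ gives $\Psi=-2i\theta/z$ and contributes $-\pi^2$.

Since $g_1=-1/z-1/\zeta+2+\dots$, the coefficient of $1/z\zeta$ is $2f(0)-2f'(0)=-8/5c$. Hence

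$$
\iint_{x,\bar x<0}g_1\,{\rm dDisc}H=\frac{16\pi^2}{5c}. \tag{2.8}
$$

*The Second Kernel*

The kernel $g_2$ is of order $\epsilon$ when $|z|=|\zeta|=\epsilon$, so the semicircle does not contribute.

Near $\zeta=0$ at fixed $x$, $g_2$ is the sum of a meromorphic function with real coefficients and the term

$$-\Big(\frac x{1-x}+O(\zeta)\Big)\log(-\zeta).$$

Also $H_0=f(x)/x\zeta+\dots$. Along the small circle, the real part of $\oint\log(-\zeta)\,d\zeta/\zeta$ is $-2\pi^2$. Therefore ${\rm Re}\oint g_2H\,d\zeta\to2\pi^2f(x)/(1-x)$.

Using (0.2), (2.3) and (2.5), we obtain

$$
\iint_{x,\bar x<0}g_2\,{\rm dDisc}H=-\frac{16\pi^2k}{c^2}+\frac{4\pi^2}c=\frac{4\pi^2r}{c^2}. \tag{2.9}
$$

Equivalently,

$$
r=\frac{c^2}{2\pi^2}\sum_{\rm long}\sin^2\frac{\pi\tau}2\iint_{x,\bar x<0}g_2\,H^{+-}_{\Delta,\ell}. \tag{2.10}
$$

For the theories of [1], the left side is the number of collapsing two-spheres in the K3. It is thus a sum of non-negative contributions from the unprotected operators in $\Phi\times\Phi$.

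*Comparing The Kernels*

Let $x<\bar x<0$. In the integral defining $g_2$, we have $\eta-x<|s|$ and $\bar x-\eta<|\eta|$. Integration by parts gives

$$\int_{-\infty}^0|\eta|\,\rho\,d\eta=\frac12\int_{-\infty}^0\frac{d\eta}{(1-\eta)^2}=\frac12 .$$

So $0<g_2<s^2/2uv$.

On the other hand, $v-u=1+|x|+|\bar x|$ and $u+v-1=2u+|x|+|\bar x|$ both exceed $|s|$. So $g_1>s^2/uv$, and

$$0<g_2<\tfrac12\,g_1 .$$

By (2.8), ${\rm dDisc}\,H$ is not identically zero. Comparing (2.8) and (2.9), we conclude that

$$0<\frac rc<\frac25,\qquad\text{or equivalently}\qquad\frac14<\frac\kappa c<\frac{11}{20}. \tag{2.11}$$

The lower bound cannot be improved, since $r/c\to0$ in the $A_{N-1}$ theories.

### 2.3. The Arc At Infinity

It remains to justify dropping the large arc. The Regge behavior of $H$ was discussed in [13]. We need an estimate that also holds when one variable is much larger than the other, and we will derive it from the standard bound on $G$.

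That bound follows from positivity of the expansion in radial coordinates [21,23,25]. It says that the components of $G/u^4$ are bounded when $z,\bar z\in\Omega$ have real part at most $\frac34$ and stay away from the origin. So the functions $E_P$ are bounded there.

By the reflection symmetry, it suffices to take $z=\frac12+te^{i\theta}$ with $\frac\pi2\le\theta<\pi$. Let $\zeta$ follow a path in three parts:

(i) inward along the ray $\zeta=\frac12+\bar te^{i\theta}$, down to $\bar t=3$;

(ii) from there to the complex conjugate point, along a path of bounded length in ${\rm Re}\,\zeta\le\frac12$ that stays away from the origin;

(iii) outward along the conjugate ray to $z^*$.

The function $\rho$ decays as $\eta^{-3}$ in the upper half plane and is bounded at infinity in the lower one. So both kernels obey $|g|\le C/\bar t$ on (i), and $|g|\le C$ on (ii) and (iii). We must show that $t\int|gH|\,|d\zeta|$ is bounded uniformly in $\theta$ and tends to zero.

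On (iii), crossing gives $H(z,\zeta)=u^{-4}H(1/z,1/\zeta)$. So $|H|\le C|z\zeta|^{-3}$, which is enough.

Next, take $P=u(z-\zeta)(\bar z-\zeta)$, and set $\zeta=\bar z$ after applying $D$. This gives

$$\partial\,(s^3uH)=s^2E_P,\qquad|E_P|\le C(1+|\bar z|^2).$$

Integrating from $z=\bar z$, we find that on (i) and (ii)

$$|H(z,\zeta)|\le C\,|\zeta|/|z|. \tag{2.12}$$

The same argument shows that the functions $zH(z,\zeta)$ are locally bounded in $\zeta$, for ${\rm Re}\,\zeta<\frac34$, as $t\to\infty$. We have just seen that they tend to zero for large $\zeta$ in the lower half plane. By Vitali's theorem, they tend to zero for every fixed $\zeta$ in this region. Dominated convergence then disposes of (ii).

On (i), we need a stronger bound. Set $Z(t,\bar t)=(t-\bar t)^2u^2H$. The equation $D[u^2H]=E_{u^2}$ becomes

$$\Big(\partial_t\partial_{\bar t}+\frac2{(t-\bar t)^2}\Big)Z=e^{2i\theta}(t-\bar t)^2E_{u^2}.$$

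The Riemann function of this equation is

$$\mathcal R(t',\bar t')=1-\frac{2(t-t')(\bar t-\bar t')}{(t-\bar t)(t'-\bar t')} .$$

It solves the homogeneous equation in the primed variables. On the rectangle $\bar t\le t'\le t$, $3\le\bar t'\le\bar t$, it is monotonic in $t'$ and bounded by one. Multiplying the equation by $\mathcal R$ and integrating over the rectangle gives

$$
Z(t,\bar t)=e^{2i\theta}\iint\mathcal R\,(t'-\bar t')^2E_{u^2}\,dt'd\bar t'+\int_{\bar t}^t\mathcal R(t',3)\,\partial_{t'}Z(t',3)\,dt' .
$$

The first term is at most $Ct^2\bar t(t-\bar t)$. After an integration by parts, (2.12) shows that the second is at most $Ct^3$. So on (i),

$$
|H|\le C\Big(\frac1{(t-\bar t)\,\bar t}+\frac t{(t-\bar t)^2\,\bar t^{\,2}}\Big). \tag{2.13}
$$

For $\bar t<t/2$, this gives $t|gH|\le C/\bar t^{\,2}$, and dominated convergence applies again. For $\bar t>t/2$, we use (2.12) when $t-\bar t<t^{-1/2}$ and (2.13) otherwise. That range then contributes $O(t^{-1/2})$. This completes the derivation of (2.8)–(2.11).

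## 3. The Smallest Interacting Theory

So far we have used only flat space correlation functions. We now add two hypotheses.

(A) The anomalies have the form (0.1), for some real numbers $r$ and $k$. This holds in all known (2,0) theories and is the form usually taken for a general one [11,26]. I do not derive it here.

(B) The theory can be placed on $\mathbf{CP}^3$ with a trivial R-symmetry bundle, in the sense that some correlation function there is non-zero. In the usual framework, a (2,0) theory is defined on every closed spin six-manifold $X$, with a partition vector whose dimension is governed by $H^3(X)$ [27]. For $\mathbf{CP}^3$, that group vanishes.

From (A), we have $a=(4c+3r)/7$. So (2.11) gives at once

$$\frac47<\frac ac<\frac{26}{35}. \tag{3.1}$$

Moreover, the gravitational anomaly of an interacting theory cannot vanish, and it has the same sign as that of a free tensor multiplet.

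### 3.1. Integrality

Intriligator [3] found a quantization of $k$ from a Wess–Zumino term on the tensor branch. We want a substitute that does not require a tensor branch. We will use the familiar integrality condition on an anomaly polynomial, which was checked for the $ADE$ theories in [27].

Let $X=\mathbf{CP}^3$. A closed loop of $Sp(2)=Spin(5)$ gauge transformations on $X$ defines a bundle $\mathcal V$ over $X\times\mathbf S^2$ that is trivial on $X$. Every such bundle arises in this way.

Going around the loop multiplies all correlation functions by $\exp\big(2\pi i\int_{X\times\mathbf S^2}I_8\big)$. It also returns every background field and operator to its original value. By (B), the integral must be an integer.

In terms of the Chern classes of $\mathcal V$, we have $p_1(N)=-2c_2$ and $p_2(N)=c_2^2-4c_4$. Here $c_2^2=0$, because $c_2$ is divisible by the generator $\omega$ of $H^2(\mathbf S^2)$.

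Since $\mathcal V$ is quaternionic, its Dirac index in eight dimensions is even:

$$\int\Big(\frac{p_1(T)\,c_2}{24}-\frac{c_4}6\Big)=2n,\qquad n\in\mathbf Z .$$

Eliminating $c_4$ from (0.1), we find

$$\int I_8=(r+2k)\,n-\frac k{24}\int p_1(T)\,c_2. \tag{3.2}$$

In eight dimensions, $Sp(2)$ bundles are in the stable range. So any reduced class in quaternionic $K$-theory can be used. We take two.

(1) Pull back the generator on $\mathbf S^8$ by a map of degree one. It has $c_2=0$ and $n=\pm1$. So $r+2k$ is an integer.

(2) Let $h$ be the hyperplane class of $X$, so that $p_1(T)=4h^2$. Let $\mathcal L,\mathcal M$ be the line bundles with first Chern classes $h,\omega$. Take the sum of $(\mathcal L-1)(\mathcal M-1)$ and its complex conjugate. It has $c_2=-2h\omega$, so $\int p_1(T)c_2=-8$. Together with (1), this shows that $k/3$ is an integer.

Thus $r$ is an integer, $k=3m$ for an integer $m$, and

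$$c=r+12m. \tag{3.3}$$

In particular, the central charge is an integer.

### 3.2. The Bound $c\ge25$

In terms of (3.3), the inequalities (2.11) read

$$1\le r<8m .$$

So $m\ge1$. If $m=1$, then $13\le c\le19$. If $m\ge2$, then $c\ge25$.

The first possibility is excluded by the bound $c>21.45$, established in [9] for every unitary (2,0) theory without higher spin currents. That bound was obtained at finite derivative order and involves no extrapolation. It is the only numerical input used in this paper.

We conclude that *an interacting unitary (2,0) theory obeying (A) and (B) has $c\ge25$. Equality forces $r=1$ and $k=6$, so that the anomaly polynomial and both Weyl anomalies are those of the $A_1$ theory.*

The argument does not show that a theory with these anomalies is unique. It does show that, under these hypotheses, no interacting (2,0) theory has a smaller central charge than the one that Witten found by collapsing a single two-sphere.
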